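\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\un}{\operatorname{un}}

\title{Faster Approximation Schemes for Convex Decomposition,\\
With and Without Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two deterministic $(1+\eps)$-approximation algorithms for partitioning a
polygon with holes into the fewest convex pieces. For decompositions by
diagonals, we lower the running time from $n^{O((\log n/\eps)^4)}$ to
$n^{O(\log n/\eps+1/\eps^2)}$. For decompositions with Steiner points, where the
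existence of a quasi-polynomial time scheme was an open question, we obtain
running time $n^{O((\log\log n)^5/\eps+1/\eps^2)}$.
\end{abstract}

\section{Introduction}

Many geometric computations are easy on a convex object and hard on a general
one. It is therefore common to cut the input into convex parts first. The later
work grows with the number of parts, so this number should be small. This paper
asks how quickly one can come close to the minimum for a planar polygon.

\subsection{The Decomposition Problem}

\paragraph{Convex Decomposition Problem:} The input is a polygon $P$ with $n$
vertices, $r$ of them reflex, and with $h$ holes. The task is to partition $P$
into as few convex polygons as possible. In the \emph{diagonal version}, the
partition must be formed by non-crossing segments that join vertices of $P$
through its interior. In the \emph{Steiner version}, the pieces may have corners
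anywhere. We denote the two optima by $K$ and $K_S$, so $K_S\le K$.

\medskip
Without holes, both versions can be solved in polynomial time, the first by an
algorithm of Keil \cite{Keil} and the second by one of Chazelle and Dobkin
\cite{CD}. With holes, both are NP-hard \cite{Lingas,Keil}. Constant factor
approximations are classical; see Hertel and Mehlhorn \cite{HM}.

Bandyapadhyay, Bhowmick and Varadarajan \cite{BBV} gave a quasi-polynomial time
approximation scheme (QPTAS) for the diagonal version, with running time
$n^{O((\log n/\eps)^4)}$. They asked whether the Steiner version has a QPTAS as
well. The obstacle they identified is that the Steiner points are at unknown
locations, so that separators built from them cannot be enumerated. To our
knowledge, their bound has not been improved and their question has not been
answered.

Their scheme uses the separators that Adamaszek, Har-Peled and Wiese \cite{AHW}
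developed for independent sets of polygons. Bonnet and Chang \cite{BC} recently
extended the QPTAS for independent set to much wider graph classes. These
algorithms take time $\exp(\mathrm{poly}(\log n/\eps))$ and need a finite list of
candidate objects. For unweighted axis-parallel rectangles, Chuzhoy and Ene
\cite{CE} reached running time $n^{O((\log\log n/\eps)^4)}$ by aligning the
separators with coarse grids.

\subsection{Our Results}

For the diagonal version, we obtain a $(1+\eps)$-approximation in time
$n^{O(\log r/\eps+1/\eps^2)}$ (Theorem~\ref{thm:diag}). In \cite{BBV}, each
separator is turned into a possibly long sequence of diagonals, and a subproblem
is specified by all the separators that led to it. We instead charge a penalty
for every reflex vertex that is left unresolved, and repair these vertices once,
at the end. Subproblems are then plane regions that ignore the holes. We keep
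their boundaries short by a balancing step, an idea used for rectangles in
\cite{CE}.

For the Steiner version, we obtain a $(1+\eps)$-approximation in time
$n^{O(1/\eps^2)}\,r^{O((\log\log r)^5/\eps)}$ (Theorem~\ref{thm:steiner}). This
answers the question of \cite{BBV} with an exponent that is polynomial in
$\log\log n$. We first reduce the problem to packing trees, extending the
$X$-patterns of \cite{CD} to polygons with holes.

The main new ingredient is a separator for such trees that is \emph{defined
entirely by a small sample of the reflex vertices} (Lemma~\ref{lem:sample}).
It uses no Steiner point and need not follow any edge of the optimum. As in
\cite{BBV}, we pull curves taut, but we do so around the sample alone, and for a
whole sweep of curves at once. Since the sample is sparse, a corner of the
separator can be named with few bits once an enclosing region is known. Our
separator thus takes the place of the grids of Chuzhoy and Ene, and we adapt
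their idea of nested phases, which trades the number of corners of a region
against the number of choices per corner.

\section{Decomposition by Diagonals}\label{sec:diag}

We begin with conventions for both versions. The boundary of $P$ consists of
disjoint simple cycles with rational coordinates, and running times omit a factor
polynomial in their bit length. Let $V$ be the set of reflex vertices. Assume
$0<\eps<1$ and $r\ge4$; for smaller $r$, the base cases below solve the problem
exactly. Logarithms are binary, and $L=\lceil\log r\rceil$. Fix a triangle $B$
with $P$ in its interior, with leftmost corner $a$, rightmost corner $b$, and
third corner $c$ above $ab$. After a shear, we may assume that the vertices of
$P$ and $B$ have distinct abscissae.

A \emph{drawing} $H$ is a plane straight-line graph without isolated vertices
whose open edges lie in the interior of $P$. Let $|H|$ be its number of edges,
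and $\inn(H)$ its number of \emph{inner} vertices, those not on $\partial P$. A
vertex of $H$ or $P$ is \emph{resolved} if all the angles inside $P$ between
consecutive edges of $H$ and $P$ at that vertex are at most $\pi$. If all
vertices are resolved, then $H$ cuts $P$ into convex pieces. By Euler's formula,
their number is
\begin{equation}\label{eq:euler}
1-h+|H|-\inn(H).
\end{equation}
Every hole has at least three vertices in $V$, so $h\le r/3$. A decomposition by
diagonals has at least $r/2$ diagonals, and hence $K\ge r/6$.

A \emph{cut} is a finite set of closed segments of positive length; we identify
it with its union. A \emph{region} is a component of the complement of a cut that
is contained in $B$. Regions are open. A \emph{solution in a region $F$} is a
pair $(W,D)$, where $W\subseteq V\cap F$, and $D$ is a set of pairwise disjoint
open diagonals in $F$ that resolves every vertex of $W$. Its \emph{gain} is
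$2|W|-|D|$. Solutions in disjoint regions can be united, and their gains add.

If some diagonals resolve a vertex $v$, then at most two of them already do
\cite{HM}. Indeed, with three diagonals at $v$, the first two angles or the last
two angles sum to at most $\pi$. Given a solution $(W,D)$ of gain $g$, we may
thus extend $D$ to a triangulation, and keep $D$ together with at most two
diagonals per vertex of $V\setminus W$. This is a convex decomposition with at
most $2r-g$ diagonals.

Fix an optimal set $D^*$ of diagonals. By \eqref{eq:euler}, it suffices to find a
solution of gain at least $2r-|D^*|-\eps r/6$. For $v\in V$, the \emph{star} of
$v$ consists of $v$ and at most two open diagonals of $D^*$ at $v$ that resolve
it. A star is a connected set. If a collection of disjoint regions contains all
but $j$ of the stars, then these stars give solutions in the regions with total
gain at least
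\begin{equation}\label{eq:stars}
2r-|D^*|-2j .
\end{equation}

\subsection{A Separator}

Our trapezoids are closed, have vertical left and right sides, and may degenerate
to triangles. We use two known results, whose combination is due to \cite{AHW}.

\begin{itemize}
\item \emph{Cuttings} (\cite{dBS}; see \cite{AHW} for weights). Given pairwise
disjoint weighted open segments in $B$ and a number $\rho\ge1$, one can partition
$B$ into $O(\rho)$ trapezoids so that the interior of each meets at most a
$1/\rho$ fraction of the weight. Each top or bottom side lies on the closure of
one given segment or on $\partial B$. Each vertical side has the abscissa of a
segment endpoint or of a corner of $B$.
\item \emph{Planar separators} \cite{LT}. A vertex-weighted planar graph with $N$
vertices has $O(\sqrt N)$ vertices whose removal leaves components with at most
$2/3$ of the weight each.
\end{itemize}

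\begin{lemma}\label{lem:planar}
Let $B$ be partitioned into $N$ trapezoids, and let one or two finite subsets of
$B$ be given. We can choose $O(\sqrt N)$ of the trapezoids so that, if $\Sigma$
is the cut formed by their sides, every component of $B\setminus\Sigma$ either is
the interior of a chosen trapezoid or contains at most half of each given set.
\end{lemma}

\begin{proof}
Join two trapezoids if they share a boundary piece of positive length. This graph
is planar. Assign each given point to a trapezoid containing it. For each given
set, remove a separator, and then a separator of the heaviest remaining
component. Now no component has more than half of either set. Choose the removed
trapezoids. A component of $B\setminus\Sigma$ that is not the interior of one of
them meets none of them, and the trapezoids it meets are connected in the graph.
\end{proof}

A point is \emph{standard} if it lies on a line through two vertices of $P$ or
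$B$ and has the abscissa of such a vertex. There are $O(n^3)$ standard points. A
segment is standard if its endpoints are, and it is either vertical or contained
in a line through two vertices. A \emph{frame} of a region $F$ is a set of
pairwise disjoint open standard segments in $B\setminus F$ whose closures cover
$\partial F$. The region is then a component of the complement of these closures.

\begin{lemma}\label{lem:diagsep}
There is a constant $c_0$ such that the following holds for all sufficiently
large $k$. Let $F$ be a region that contains $m>k$ stars and has a frame of size
at most $c_0k$. Then there is a cut $\Sigma$ of $O(k)$ standard segments such
that (a) $\Sigma$ meets $O(m/k+\sqrt m)$ of these stars, and (b) every component
of $F\setminus\Sigma$ contains at most $m/2$ stars and has a frame of size at
most $c_0k$.
\end{lemma}

The proof has three steps. We construct the cut, count the stars that it meets,
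and build the new frames.

\paragraph{Step 1:} Let $E$ be the frame. Let $W$ be the set of centers of the
stars in $F$, and $D$ the set of their diagonals, so that $|D|\le2m$. Give weight
$1/|D|$ to each segment of $D$ and weight $1/|E|$ to each segment of $E$. Take a
cutting with
\[ \rho=\min\{k^2,m\}+2|E|+1 . \]
Then $k\le\rho\le2k^2$ and $\rho=O(m)$. The interior of a trapezoid meets no
segment of $E$ and at most $4m/\rho$ segments of $D$. It therefore contains at
most $8m/\rho\le m/2$ points of $W$. Let $\Sigma$ be given by
Lemma~\ref{lem:planar} for the set $W$ and the set of midpoints of $E$. Every
component of $B\setminus\Sigma$ contains at most half of each of these sets.

\paragraph{Step 2:} If an open diagonal of $D$ meets the boundary of a trapezoid,
then it meets the interior, runs along the top or bottom side, or contains a
corner. There are at most $4m/\rho+6$ such diagonals, and each belongs to at most
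two stars. A point of $W$ on the boundary must have the abscissa of a vertical
side, so there are at most two such points. Thus $\Sigma$ meets
$O(\sqrt\rho\,(m/\rho+1))=O(m/k+\sqrt m)$ stars.

\paragraph{Step 3:} View $\Sigma$ as a plane graph on the corners of the chosen
trapezoids. It has $O(k)$ vertices and edges. Split the segments of $E$ at its
vertices. As no segment of $E$ enters the interior of a trapezoid, each resulting
open piece is contained in $\Sigma$ or disjoint from it.

Let $F'$ be a component of $F\setminus\Sigma$, and let $Z$ be the component of
$B\setminus\Sigma$ containing it. A point of $\partial F'\setminus\Sigma$ belongs
to $\partial F\cap Z$, and so to the closure of a piece that lies in $Z$. Hence
the open edges of $\Sigma$ and the pieces in $Z$ form a frame of $F'$. At most
$|E|/2$ unsplit segments lie in $Z$. So the frame has size at most $|E|/2+c_1k$,
where $c_1$ does not depend on $c_0$, since $\rho\le 2k^2$. Taking $c_0=2c_1$
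proves the lemma. \qed

\subsection{Algorithmic Aspects}\label{sec:dp}

A \emph{hierarchy} is a rooted tree of regions of depth at most $L$. Its root is
the interior of $B$. Each internal node $F$ carries a cut $\Sigma$, and its
children are some of the components of $F\setminus\Sigma$.

\paragraph{The Algorithm.} Suppose that we have a list $\F$ of regions and a list
$\C$ of cuts. Suppose also that a base case procedure supplies, for each
$F\in\F$, a solution in $F$ of gain $\beta(F)\ge0$. Put $\val(F,0)=\beta(F)$, and
for $1\le j\le L$ put
\[
\val(F,j)=\max\Bigl\{\beta(F),\ \max_{\Sigma\in\C}\ \sum_{F'}\val(F',j-1)\Bigr\},
\]
where $F'$ ranges over the components of $F\setminus\Sigma$ that belong to $\F$.
Each value is the gain of a solution in $F$, which we store with it. We return
the solution for the interior of $B$ and $j=L$. By induction on the depth, its
gain is at least the sum of $\beta$ over the leaves of any hierarchy with regions
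in $\F$ and cuts in $\C$. Apart from the base cases, the time is polynomial in
$n$ and in the total size of the two lists.

For the diagonal version, let $k=\lceil C(L/\eps+1/\eps^2)\rceil$ for a large
constant $C$. Let $\F$ consist of the regions with a frame of size at most
$c_0k$, and $\C$ of the cuts with $O(k)$ standard segments. The base case finds
the best solution with at most $2k$ diagonals by exhaustive search. All this
takes $n^{O(k)}$ time.

\paragraph{Approximation Ratio.} Starting from the interior of $B$, apply
Lemma~\ref{lem:diagsep} until every region contains at most $k$ stars. This gives
a hierarchy. At a node with $m$ stars, charge the stars met by the cut evenly to
all $m$ stars, so that each pays $O(1/k+1/\sqrt m)$. Along a path of internal
nodes, $m$ at least halves at each step and stays above $k$. The number of stars
that reach no leaf is therefore $O(rL/k+r/\sqrt k)$, which is at most $\eps r/12$
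for large $C$. The stars in a leaf have at most $2k$ diagonals. Now
\eqref{eq:stars} gives our first result.

\begin{theorem}\label{thm:diag}
Let $P$ be a polygon, possibly with holes, that has $n$ vertices, $r$ of them
reflex. A convex decomposition of $P$ by diagonals with at most $(1+\eps)K$
pieces can be computed deterministically in time $n^{O(\log r/\eps+1/\eps^2)}$.
\end{theorem}

\section{Decomposition with Steiner Points}

We now allow the pieces to have arbitrary corners. We reduce this version to a
packing problem, construct separators that do not refer to the Steiner points,
and show that the resulting regions have short descriptions.

\subsection{Reduction to Packing}

A \emph{pattern} is a drawing that is a tree and has two further properties. Its
vertices on $\partial P$, called \emph{terminals}, belong to $V$ and are resolved
by it. Its inner vertices have degree three, with all three angles less than
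$\pi$. Since all leaves are terminals, a pattern has at least two terminals, and
it has fewer inner vertices than terminals. For $h=0$, the next lemma is
essentially due to Chazelle and Dobkin \cite{CD}.

\begin{lemma}\label{lem:patterns}
Any $j$ pairwise disjoint patterns extend to a convex decomposition with at most
$r+1-h-j$ pieces. If $\nu$ is the largest number of pairwise disjoint patterns,
then $K_S=r+1-h-\nu\ge r/6$.
\end{lemma}

\begin{proof}
For a drawing $H$, let $\un(H)$ count the unresolved vertices of $H$ and $P$, and
put $\cost(H)=|H|-\inn(H)+\un(H)$. We can resolve a vertex by prolonging an edge
that bounds its large angle until it hits $H$ or $\partial P$. This raises
$|H|-\inn(H)$ by one and lowers $\un(H)$ by at least one. So by \eqref{eq:euler},
$H$ extends to a convex decomposition with at most $1-h+\cost(H)$ pieces. As an
optimal decomposition is itself given by a drawing, $K_S=1-h+\min_H\cost(H)$. The
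union of $j$ disjoint patterns has cost $r-j$, which proves the first claim.

Take a drawing $H$ of minimum cost with the fewest edges. Each vertex contributes
$1$ to the cost if it is unresolved, and $-1$ if it is inner. An inner vertex of
degree one thus contributes $0$, just as it does after it disappears. Deleting an
edge raises the contribution of an endpoint only if that endpoint turns from
resolved to unresolved, and then by one. By the choice of $H$, this happens at
both ends of every edge.

It follows that all vertices of $H$ are resolved, and that those on $\partial P$
belong to $V$. At an inner vertex, any two consecutive angles sum to more than
$\pi$, so the degree is at most three. A resolved inner vertex of degree two
could be suppressed at no cost. Hence the degree is three, and all angles are
less than $\pi$. Moreover, $\cost(H)$ equals $r$ minus the sum, over the
components of $H$, of the number of vertices less the number of edges. A
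component with a cycle could be deleted without raising the cost. So the
components are patterns, and $\cost(H)=r-\nu$. Finally, $\nu\le r/2$ and
$h\le r/3$.
\end{proof}

It remains to find $\nu-\eps r/6$ disjoint patterns. We need one geometric
property of a pattern $X$:

\begin{quote}
($*$) For every affine function and every point $z\in X$, there is a path in $X$
from $z$ to a terminal along which the function never decreases.
\end{quote}

To see this, first move along the edge containing $z$ to an endpoint where the
function is no smaller. At an inner vertex all angles are less than $\pi$, so
some edge strictly increases the function. Follow such edges until a terminal is
reached.

\subsection{A Separator from a Sample}

We draw samples from a small explicit family. Fix an integer $k\ge2$ and an even
integer $d=\Theta(\log k)$ with a sufficiently large constant. Write
$V=\{v_1,\dots,v_r\}$, and fix a prime $\bar r$ with $r<\bar r\le2r$. For
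$1/r\le p\le1$, a \emph{$p$-sample} is a set
\[ R=\{v_j : (f(j)\bmod\bar r)<\lceil p\bar r\rceil\}, \]
where the \emph{seed} $f$ is a polynomial of degree at most $d+1$ modulo
$\bar r$. A seed takes $O(L\log k)$ bits. For a random seed, the events
$v_j\in R$ are $(d+2)$-wise independent, and their probability lies in $[p,2p]$.

We use the following bound of Bellare and Rompel \cite{BR}. If $d\ge4$ is even
and $Y$ is a sum of $d$-wise independent variables in $[0,1]$, with
$\mathbb E Y=y$, then $\Pr[|Y-y|\ge A]\le8((dy+d^2)/A^2)^{d/2}$. In particular,
\begin{equation}\label{eq:tail}
\Pr[Y=0]\le8\cdot2^{-d}\qquad\text{if } y\ge8d .
\end{equation}

\begin{lemma}\label{lem:sample}
Let $U\subseteq U'\subseteq V$ and $1/r\le p\le1$, with $p|U|\le k^2$. Let $\X$
be a family of disjoint patterns whose terminals lie in $U$. Put $\mu=(\log k)/p$
if $p<1$, and $\mu=1$ if $p=1$. Then there are a $p$-sample $R$ with
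$|R\cap U'|\le8p|U'|$ and a partition of $B$ into $O(p|U|+1)$ trapezoids such
that each trapezoid
\begin{enumerate}
\item[(a)] is determined by at most six points of $Q=(R\cap U)\cup\{a,b,c\}$,
namely two for its top line, two for its bottom line, and one for the abscissa of
each vertical side; and
\item[(b)] contains $O(\mu)$ points of $U$ and meets $O(\mu)$ patterns of $\X$.
\end{enumerate}
\end{lemma}

The proof has four steps. We first sweep $B$ from bottom to top by curves that
follow the patterns. We then choose the sample. Next, we pull each curve taut
around the sample, which yields the trapezoids. Finally, we use ($*$) to bound
the number of patterns that meet a trapezoid.

\paragraph{Step 1:} From each $v\in U$, draw vertical segments upwards and
downwards until they hit a pattern of $\X$ or $\partial B$. Omit a direction if a
pattern edge already leaves $v$ that way. Together with $v$, these segments form
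the \emph{wall} of $v$. The walls and patterns divide $B$ into closed cells;
the boundary of $P$ plays no role here. The cells are convex, since no angle
exceeds $\pi$.

For interior-disjoint convex sets in the plane, the relation of lying below one
another is acyclic \cite{GY}. So we can number the cells $C_1,\dots,C_N$ such
that, whenever a vertical line meets the interiors of two cells, the lower cell
comes first. For $0\le t\le N$, call a point \emph{$t$-low} if it lies in
$ab\cup C_1\cup\dots\cup C_t$, and \emph{$t$-high} if it lies in
$ac\cup cb\cup C_{t+1}\cup\dots\cup C_N$. Let $\Gamma_t$ be the set of points
that are both. We record three facts.

\begin{enumerate}
\item[(F1)] Every point of $B$ is $t$-low or $t$-high. A point of $B$ directly
below a $t$-low point is $t$-low, and one directly above a $t$-high point is
$t$-high.
\item[(F2)] For $t<N$, every point of $U$ and every point of a pattern is $t$-low
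or $(t+1)$-high.
\item[(F3)] If the part of $\Gamma_t$ over a closed interval of abscissae
contains $j$ points of $U$, then it meets at most $2j+1$ patterns.
\end{enumerate}

Fact (F1) is immediate on vertical lines through no cell vertex, and follows on
the others by taking limits. Fact (F2) holds because such a point lies in at
least two cells, and hence in a cell other than $C_{t+1}$.

For (F3), let $\Gamma$ be the part in question. It is compact, and by (F1) its
vertical fibers are nonempty intervals. So $\Gamma$ is connected. It meets the
interior of no cell. Suppose that it contains a relative interior point of the
upper or lower half of the wall of $v$. That half borders the same two cells
along its whole length, so $v\in\Gamma$. Thus $\Gamma$ is covered by the
patterns, by $\partial B$, and by the walls of the $j$ points of $U\cap\Gamma$.
Those of these closed sets that meet $\Gamma$ have a connected intersection
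graph. Every edge of this graph joins a wall to a pattern or to $\partial B$, and
each wall has degree at most three. Hence at most $2j+1$ of its nodes are not
walls.

\paragraph{Step 2:} As $t$ varies, the sets of $t$-low points of $U$ are nested,
so they are prefixes of one ordering of $U$. The sets of $t$-high points are
prefixes of a second ordering. Increasing and decreasing abscissa give two more.
None of the four orderings depends on the sample. A \emph{range} is the
intersection of one prefix of each ordering with a set $S$. Here $S$ is the whole
plane, or an open segment $uv$, or an open halfplane bounded by the line $uv$,
for some $u,v\in Q$. We claim that some seed satisfies $|R\cap U|\le8p|U|$,
$|R\cap U'|\le8p|U'|$, and the following.

\begin{enumerate}
\item[(N)] Every range that is disjoint from $Q$ has $O(\mu)$ points.
\end{enumerate}

If $p=1$, then $R=V$ and there is nothing to prove. Otherwise, choose the seed at
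random, and let $w=\lceil8d/p\rceil=O(\mu)$. Call a range \emph{rounded} if the
lengths of its four prefixes are multiples of $w$. A range with at least $5w$
points contains a rounded range with at least $w$ points. Since $|U|/w\le k^2$,
there are $O(k^8)$ choices of four rounded prefixes.

Fix such a choice, and a segment or halfplane $S$ defined by a pair $u,v$.
Condition on $u,v\in Q$. The other points are still sampled $d$-wise
independently, and $S$ contains neither $u$ nor $v$. By \eqref{eq:tail}, if the
rounded range has at least $w$ points, it misses $Q$ with probability at most
$8\cdot2^{-d}$. The same bound holds, without conditioning, when $S$ is the
plane. The expected number of pairs in $Q$ is $O(k^4)$. So (N) fails with
probability $O(k^{12}2^{-d})\le1/4$. By Markov's inequality, each of the two size
bounds fails with probability at most $1/4$. This proves the claim, and we fix
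such a seed.

\paragraph{Step 3:} Write $x_q$ for the abscissa of a point $q$. Consider the
continuous piecewise linear functions on $[x_a,x_b]$ with breakpoints only at
abscissae of $Q$. Among those whose graph passes on or above every $t$-low point
of $Q$, and on or below every $t$-high point of $Q$, let $g_t$ have the shortest
graph. The constraints can be met because the abscissae are distinct. Every $g_t$
runs from $a$ to $b$. Also, $g_0$ is the segment $ab$, and $g_N$ is the path
$acb$.

Where the slope of $g_t$ increases, raising the breakpoint would shorten the
graph. So such a breakpoint is a $t$-high point of $Q$. Likewise, the slope
decreases only at $t$-low points of $Q$.

We claim that $g_t\le g_{t+1}$. If not, take a maximal open interval $J$ on which
$g_t>g_{t+1}$. A $t$-low point of $Q$ is $(t+1)$-low, so it cannot lie on $g_t$
over $J$. Hence $g_t$ is convex on $J$. A $(t+1)$-high point of $Q$ is $t$-high,
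so it cannot lie on $g_{t+1}$ over $J$. Hence $g_{t+1}$ is concave on $J$. The
two functions agree at the ends of $J$, so $g_t\le g_{t+1}$ on $J$, a
contradiction.

Divide each $g_t$ into \emph{edges} at all points of $Q$ that lie on it. By the
claim, no two edges cross, so the edges form a plane graph with vertices in $Q$.
Extend vertical segments within $B$ from each vertex, upwards and downwards, to
the next edge. This divides $B$ into $O(|Q|)=O(p|U|+1)$ trapezoids that satisfy
(a). No $g_t$ enters the interior of a trapezoid. So for each trapezoid there is
a $t$ such that its bottom side lies on an edge of $g_t$, and its top side on an
edge of $g_{t+1}$.

\paragraph{Step 4:} Fix a trapezoid and this $t$. By (F2), it is enough to treat
its $t$-low points and its $(t+1)$-high points. The two cases are symmetric under
exchanging up and down, so we treat the first, and say simply \emph{low} and
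\emph{high} for $t$-low and $t$-high. Let $uv$, with $x_u<x_v$, be the edge of
$g_t$ containing the bottom side, and let $\ell$ be its line. Let $A$ be the set
of low points on or above $\ell$ with abscissa in $[x_u,x_v]$. We show that $A$
contains $O(\mu)$ points of $U$ and meets $O(\mu)$ patterns.

Among the high points of $Q$ on $g_t$, let $u'$ be the last one at or before $u$,
and $v'$ the first one at or after $v$. They exist because $a$ and $b$ are high.
Let $I=(x_{u'},x_{v'})$, and let $\bar I$ be its closure. No high point of $Q$
lies on $g_t$ over $I$. So $g_t$ is concave on $\bar I$, and lies on or below
$\ell$ there. Consider three ranges:
\begin{align*}
Z_1&=\{q\in U: x_q\in I,\ q\text{ is low and strictly above }\ell\},\\
Z_2&=\{q\in U: x_q\in I,\ q\in\Gamma_t\},\\
Z_3&=\{q\in U: q\text{ lies in the open segment }uv\}.
\end{align*}
All three miss $Q$. For $Z_1$, a low point of $Q$ lies on or below $g_t$. For
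$Z_2$, a point of $Q\cap\Gamma_t$ is a high point on $g_t$. For $Z_3$, this is
the definition of an edge. By (N), each range has $O(\mu)$ points. Since
$A\cap U\subseteq Z_1\cup Z_3\cup\{u,v\}$, the bound on points follows.

At most two patterns contain $u$ or $v$. Let $X$ be any other pattern with a
point $z\in A$. By ($*$), there is a path in $X$ from $z$ to a terminal along
which the height above $\ell$ never decreases. The points of this path on $\ell$
form an initial portion, which stays in the open segment $uv$. By (F1), applied
to $u'$ and $v'$, every point of $B$ on or above $\ell$ over an endpoint of $I$
is high. There are two cases.

If the path has no high point, then it is low throughout and stays over $I$. Its
terminal then lies in $Z_1\cup Z_3$. This accounts for at most $|Z_1|+|Z_3|$
patterns.

Otherwise, the first high point of the path lies over $\bar I$. It is also low,
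because $z$ is low and the low points form a closed set. So $X$ meets $\Gamma_t$
over $\bar I$. By (F3), this accounts for at most $2(|Z_2|+2)+1$ patterns. The
total is $O(\mu)$, which proves Lemma~\ref{lem:sample}. \qed

\subsection{Algorithmic Aspects}

We use the dynamic program of Section~\ref{sec:dp}. A solution in $F$ is now a
family of disjoint patterns contained in $F$, and its gain is the number of
patterns. For a large constant $C$, put
\[
\Lambda=\log(L/\eps),\qquad k=\lceil CL\Lambda^2/\eps\rceil,\qquad
\lambda=\lceil18\log k\rceil,\qquad m_0=\lceil C/\eps^2\rceil .
\]
Note that $k\ge L$ and $\log k=O(\Lambda+\log C)$.

\paragraph{The Base Case.} Given $F$, we find the best solution with at most
$m_0$ terminals in total. There are $n^{O(m_0)}$ choices for the terminals and
for the forest with its cyclic edge orders. The coordinates of the inner vertices
are at most $2m_0$ real unknowns. We must express that the trees are disjoint
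patterns that avoid $\partial F$. This is a Boolean combination of polynomially
many sign conditions on polynomials of bounded degree. A formula with $\sigma$
such polynomials in $j$ unknowns can be decided, and a solution in real algebraic
numbers can be found, in time $\sigma^{O(j)}$ \cite{BPR}.

If $r\le m_0$, one call solves the whole problem. So assume $r>m_0$. Then $k$ is
polynomial in $n$, as is the complexity of every region below, and a base case
takes $n^{O(1/\eps^2)}$ time.

\paragraph{The Hierarchy.} Fix $\nu$ disjoint patterns. We construct a hierarchy
in which a region at depth $i$ contains at most $M_i=r/2^i$ points of $V$. It
ends at the first depth with $M_i\le m_0$.

For $s\ge1$, \emph{stage} $s$ consists of the cuts made at depths
$\lambda(s-1),\dots,\lambda s-1$. Let $\omega(s)$ be the largest power of two
dividing $s$, and put
\[ k_s=k/\omega(s),\qquad s^-=s-\omega(s). \]
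Only stages $s\le L$ occur, so $k_s\ge k/L$. The cuts of stage $s$ will be
described relative to the ancestor at depth $\lambda s^-$. When this ancestor is
far away, each corner needs many bits, and we compensate by using few corners.

Let $F$ be a region at depth $i$, in stage $s$. If $|V\cap F|\le M_{i+1}$, we use
the empty cut, and $F$ is its own only child. Otherwise, let $F^-$ be its
ancestor at depth $\lambda s^-$, possibly $F$ itself. Apply
Lemma~\ref{lem:sample} to the fixed patterns contained in $F$, with
\[ U=V\cap F,\qquad U'=V\cap F^-,\qquad p=p_i=\min\{1,k_s^2/M_i\}. \]
Then apply Lemma~\ref{lem:planar} to the resulting trapezoids and the set $U$.
The cut consists of the sides of $O(\min\{k_s,\sqrt{M_i}\})$ trapezoids. Here
$\mu$ is $M_i(\log k)/k_s^2$ or $1$, so for large $C$ a trapezoid contains at
most $M_{i+1}$ points of $U$. Thus every component of $F$ minus the cut contains
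at most $M_{i+1}$ points of $V$. We make these components the children of $F$.
The number of patterns in $F$ that meet the cut is
\begin{equation}\label{eq:loss}
O\bigl(M_i(\log k)/k_s+\sqrt{M_i}\bigr).
\end{equation}

At the end of each complete stage $s$ we discard some regions. For a region $F$
at depth $\lambda s$, its \emph{old segments} are the sides of $B$ and the
segments in the cuts of its ancestors from stages before $s$. Its \emph{old
edges} are the open edges of the arrangement of these segments. We say that $F$
\emph{borders} an old edge if $\partial F$ contains a piece of it of positive
length. We discard $F$ if it borders three or more old edges.

\paragraph{Approximation Ratio.} We first check that little is lost.

\begin{lemma}\label{lem:loss}
For large $C$, the leaves at the final depth contain at least $\nu-\eps r/6$ of
the fixed patterns.
\end{lemma}

\begin{proof}
A pattern is lost only if it meets the cut of a region containing it, or lies in
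a discarded region. The regions at depth $i$ are disjoint, so fewer than
$2^{i+1}$ of them receive a nonempty cut. By \eqref{eq:loss}, these cuts meet
$O(r\,\omega(s)(\log k)/k+r/\sqrt{M_i})$ patterns. For each $j$, at most $L/2^j$
depths belong to stages divisible by $2^j$. So $\omega(s)$, summed over all
depths, is at most $L(1+\log L)$. The number of patterns lost to cuts is
therefore
\[ O\Bigl(\frac{rL\log L\log k}{k}+\frac r{\sqrt{m_0}}\Bigr), \]
which is at most $\eps r/12$ for large $C$.

We turn to the discarded regions. The cuts on a path from the root have
$O(kL)=O(k^2)$ segments in all, so their arrangement with $\partial B$ has
$O(k^4)$ edges and faces. Hence a node has $O(k^4)$ children. Since only nonempty
cuts increase the number of nodes, there are $O(2^ik^4)$ nodes at depth $i$.

Fix a node at depth $\lambda(s-1)$. Its descendants at depth $\lambda s$ have the
same $O(k^4)$ old edges. They are connected, pairwise disjoint, and disjoint from
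the old edges. No three of them can border the same three old edges. If they did,
we could choose nine distinct contact points, join a point of each region to its
three contact points by curves in the region, and contract a subsegment of each
edge. This would give a plane drawing of $K_{3,3}$. Thus $O(k^{12})$ of these
descendants are discarded.

Each discarded region contains at most $r/2^{\lambda s}$ points of $V$, and so at
most that many patterns. The loss in stage $s$ is
\[ O\bigl(2^{\lambda(s-1)}k^4\cdot k^{12}\cdot r/2^{\lambda s}\bigr)
   =O(rk^{16}/2^\lambda)=O(r/k^2). \]
Over at most $L$ stages, this is $O(r/k)\le\eps r/12$.
\end{proof}

\paragraph{Running Time.} It remains to show that the regions and cuts of this
hierarchy come from short lists that can be built without knowing the patterns.

\begin{lemma}\label{lem:code}
Every region and every cut of the hierarchy has a description of
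$O(k\lambda^2\log L)$ bits, from which it can be computed in polynomial time
given $P$ and $\eps$.
\end{lemma}

\begin{proof}
Consider a cut at depth $i$ in stage $s$, and suppose that the ancestor $F^-$ at
depth $\lambda s^-$ is known. We write down the seed, which takes $O(L\lambda)$
bits. This determines the set $R\cap F^-$, whose size is at most
\[ 8p_iM_{\lambda s^-}\le8k^2\,2^{\lambda\omega(s)} . \]
A point of this set, or a corner of $B$, can therefore be named with
$O(\lambda\omega(s))$ bits. By Lemma~\ref{lem:sample}(a), the cut is determined
by $O(k_s)$ such points. As $k_s\omega(s)=k$, the cut takes $O(k\lambda)$ bits.
So, given $F^-$, all the cuts of stage $s$ along one path take $O(k\lambda^2)$
bits.

Now let $F$ be a region at depth $\lambda s$ that was not discarded. Its boundary
is a finite union of segments of positive length. Hence it is covered by the
stage $s$ cuts of its ancestors and by at most two old segments. All of these are
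disjoint from $F$, so $F$ is a face of their arrangement. An old segment is
determined by at most six points of $V\cup\{a,b,c\}$, and we write it out in
$O(L)$ bits. The index of the face takes $O(\log k)$ bits. Thus $F$ takes
$O(k\lambda^2)$ bits, given its ancestor at depth $\lambda s^-$.

We describe that ancestor in the same way, and continue until we reach the root.
Passing from $s$ to $s^-$ clears the lowest nonzero binary digit, so there are at
most $1+\log L$ steps. This proves the lemma for regions at depths divisible by
$\lambda$.

Finally, consider any node in stage $s$. We describe its ancestors at depths
$\lambda(s-1)$ and $\lambda s^-$, and the cuts of stage $s$ along its path,
including its own. Its region is a component of the first of these ancestors
minus the earlier cuts of the stage, and $O(\log k)$ more bits identify it.
\end{proof}

We obtain $\F$ and $\C$ by decoding all strings of
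$O(k\lambda^2\log L)=O(L\Lambda^5/\eps)$ bits, ignoring the malformed ones. The
lists have size $r^{O(\Lambda^5/\eps)}$, and
$\Lambda^5/\eps=O((\log\log r)^5/\eps+1/\eps^2)$. A leaf at the final depth
contains at most $m_0$ points of $V$, so the base case solves it exactly. By
Lemmas~\ref{lem:loss} and~\ref{lem:code}, the dynamic program returns at least
$\nu-\eps r/6$ disjoint patterns.

We complete them as in Lemma~\ref{lem:patterns}, prolonging an edge of $P$ at
each reflex vertex that is still unresolved. All the added segments lie on
rational lines. Each comparison thus involves algebraic numbers from at most two
base cases, and this step stays within the time bound. The result has at most
$K_S+\eps r/6\le(1+\eps)K_S$ pieces. We have proved our second result.

\begin{theorem}\label{thm:steiner}
Let $P$ be a polygon, possibly with holes, that has $n$ vertices, $r$ of them
reflex. A convex decomposition of $P$ with at most $(1+\eps)K_S$ pieces, where
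$K_S$ is the optimum with arbitrary Steiner points, can be computed
deterministically in time
\[ n^{O(1/\eps^2)}\cdot r^{O((\log\log r)^5/\eps)} . \]
The coordinates of the output are real algebraic numbers.
\end{theorem}

\section{Discussion}

Neither of our schemes runs in polynomial time, and the existence of a PTAS
remains open for both versions. We have not tried to lower the fifth power in
Theorem~\ref{thm:steiner}. Removing it altogether seems to need a new idea,
since our separators have at least on the order of $\log r$ corners at most
depths, and each corner takes at least on the order of $\log\log r$ bits.

Since $K_S\le K$, the algorithm of Theorem~\ref{thm:steiner} never uses more than
$(1+\eps)K$ pieces. Can the same running time be reached with diagonals alone?
Our proof does not give this. In a pattern, every ascending path ends at a
terminal that belongs to no other pattern, so a sample of $V$ controls how many
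patterns cross an edge. In a decomposition by diagonals, many diagonals may end
at one vertex that needs none of them, and a uniform sample is unlikely to
contain that vertex.

\end{document}
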